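\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,parskip}
\usepackage[margin=2.7cm]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PDL}{\mathsf{PDL}}
\newcommand{\Pt}{\mathsf{Pt}}
\newcommand{\ann}{\mathsf{ann}}
\newcommand{\gate}{\mathsf{gate}}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\side}{\mathsf{side}}
\newcommand{\main}{\mathsf{main}}
\newcommand{\Sys}{\mathfrak{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Fam}{\mathcal{S}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\rel}[1]{\xrightarrow{#1}}
\newcommand{\eps}{\varepsilon}
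\newcommand{\vl}{\vec\ell}
\newcommand{\vj}{\vec\jmath}
\renewcommand{\phi}{\varphi}

\title{Propositional Dynamic Logic with bounded test depth\\
never has Craig Interpolation,\\ but interpolant existence is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gattinger recently showed that test-free Propositional Dynamic Logic lacks Craig Interpolation.
We show that no bound on the nesting of tests repairs this, and we determine which implications are affected.
For every $k$ there is a valid implication, using only $[a]$ and $[a^*]$, all of whose interpolants nest tests more than $k$ deep.
Whether a given implication has an interpolant of test depth at most $k$ is decidable and $(k+2)$-\textsc{ExpSpace}-complete.
In particular, interpolant existence in test-free PDL is 2-\textsc{ExpSpace}-complete, and the least test depth of an interpolant is computable.
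\end{abstract}

\section{Introduction}

The programs of Propositional Dynamic Logic (PDL)~\cite{FL} may contain tests $\tau?$, and the formula $\tau$ may again contain tests.
We write $\PDL_k$ for the formulas in which tests are nested at most $k$ deep, so $\PDL_0$ is test-free PDL.

Borzechowski et al.~\cite{B+} proved that every valid implication $\phi\to\psi$ of PDL has an \emph{interpolant}: a formula $\theta$ over the shared letters and atomic programs for which $\phi\to\theta$ and $\theta\to\psi$ are valid.
Gattinger~\cite{Gat} then gave a valid test-free implication without a test-free interpolant.
His example has an interpolant in $\PDL_1$.
This raises two questions.
Does some fixed test depth always suffice?
And can we tell which depth a given implication needs?

We answer both, for every $k\ge0$.
There is a valid test-free implication with no interpolant in $\PDL_k$, so no $\PDL_k$ has interpolation (Theorem~\ref{t:fail}).
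The existence of an interpolant in $\PDL_k$ is $(k+2)$-\textsc{ExpSpace}-complete, and hardness holds already for valid test-free implications with two atomic programs.
If only one atomic program is shared, the problem is $(k+2)$-\textsc{ExpTime}-complete (Theorem~\ref{t:main}).
Here $j$-\textsc{ExpSpace} and $j$-\textsc{ExpTime} refer to a tower of $j$ exponentials over a polynomial.

Section~\ref{s:rel} discusses earlier work, Section~\ref{s:bas} fixes notation and Section~\ref{s:over} outlines the argument.
Sections~\ref{s:sys}--\ref{s:alg} develop the algorithm.
Section~\ref{s:low} contains the countermodels and lower bounds.

\section{Related Work}\label{s:rel}

Tests add expressive power~\cite{BP}, and by results of Berman and of Peterson so does each further level of nesting; see~\cite{HKT}.
This does not settle interpolation for $\PDL_k$, where the implication must itself lie in $\PDL_k$.
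The counterexample of~\cite{Gat} was preceded by those of Maksimova~\cite{Mak} and Studer~\cite{Stu} for temporal and epistemic logics.
Our ring models generalize the idea in~\cite{Gat} that a long chain is mistaken for a loop.

Deciding interpolant existence in logics without interpolation is surveyed in~\cite{KWZ}.
Jung and Ko\l odziejski~\cite{JK} decide separability of fixpoint formulas by star-free modal formulas.
Boja\'nczyk and Walukiewicz~\cite{BW} decide definability with $\mathsf{EX}$ and $\mathsf{EF}$ on finite trees.
The navigational hierarchies of Place and Zeitoun~\cite{PZ} are a relative of test depth on finite words.
We know of no earlier decision procedure for interpolant existence in any $\PDL_k$.

We borrow several tools.
The sets $\Pt$ below are modelled on the pointlike sets of semigroup theory~\cite{Hen}.
Lemma~\ref{l:tree} is a known consequence of Simon's theorem~\cite{Sim}; compare~\cite{FGO}.
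Saving space by bounding the nesting of a stabilization operation goes back to Kirsten~\cite{Kir}, and our count for Boolean matrices is close to that of Jecker~\cite{Jec}.

\section{Basics}\label{s:bas}

We use the usual syntax and semantics of PDL~\cite{HKT}, with $\dia\alpha$ as primitive and $\alpha^+:=\alpha;\alpha^*$.
Paths are finite. An \emph{$\alpha$-path} is one along which $\alpha$ can be executed.
Letters have \emph{test depth} $0$, and Boolean connectives take the maximum.
The test depth of $\dia\alpha\chi$ is the maximum of that of $\chi$ and of one plus that of each test in $\alpha$.

From now on $\PDL_k$ is taken over a finite vocabulary $\sigma$ with atomic programs $A$ and letters $P$.
We also write $A$ for the union of its programs.
For a finite set $\Delta$ of formulas, the \emph{$\Delta$-type} of a state records which members of $\Delta$ hold there.
We identify it with the corresponding conjunction.

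\begin{definition}
A finite family of formulas is \emph{$k$-inseparable} if, for every finite $\Delta\subseteq\PDL_k$, its members have pointed models that all have the same $\Delta$-type.
Otherwise it is \emph{$k$-separable}.
\end{definition}

A pair $\phi_0,\phi_1$ is $k$-separable iff some $\theta\in\PDL_k$ follows from $\phi_0$ and contradicts $\phi_1$: take the disjunction of the $\Delta$-types consistent with $\phi_0$.
So if $\sigma$ is the shared vocabulary, this says that $\phi_0\to\neg\phi_1$ has an interpolant in $\PDL_k$.

\begin{fact}[Replacement]\label{f:rep}
Let $\Delta$ be Fischer--Ladner closed.
Suppose some edges of a model lead to the roots of disjoint submodels that are never left and not otherwise entered.
Replacing these submodels by others whose roots have the same $\Delta$-types does not change the $\Delta$-types of the remaining states.
\end{fact}

This standard fact follows by induction on formulas. Taking the Fischer--Ladner closure does not increase test depth.

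A \emph{$\sharp$-semigroup} is a finite semigroup $S$ with a map $e\mapsto e^\sharp$ from idempotents to idempotents such that $ee^\sharp e=e^\sharp$.
A \emph{$\sharp$-tree} for a word over $S$ is an ordered $S$-labelled tree whose leaves spell the word.
Each inner node either has two children and is labelled by their product, or has children all labelled by one idempotent $e$ and is labelled $e^\sharp$.
The \emph{value} of the tree is the label of its root.
Simon's theorem~\cite{Sim} says that when $\sharp$ is the identity, all nonempty words have trees of height at most some $\eta_0$ depending only on $S$.

\begin{lemma}\label{l:tree}
In every $\sharp$-semigroup, all nonempty words have $\sharp$-trees of bounded height.
\end{lemma}
\begin{proof}
We use induction on the size of an ideal $I$ containing all letters of the word.
Let $J$ be a maximal $\mathcal J$-class of $I$, so $I\setminus J$ is an ideal or empty.
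If $e\in I$ and $e^\sharp\ne e$, then $e^\sharp$ is strictly $\mathcal J$-below $e$, and hence lies in $I\setminus J$.
Call a word \emph{falling} if it has a $\sharp$-tree of height at most $\eta_0$ with value in $I\setminus J$.
If a word has no falling factor, its Simon tree is a $\sharp$-tree, because a lowest idempotent node with $e^\sharp\ne e$ would give a falling factor.

Factor the given word greedily as $p_1y_1\cdots p_my_mp_{m+1}$, where each $y_j$ is falling and no $p_j$ has a falling factor.
If $m=0$ we are done.
Otherwise we get $m$ blocks with $\sharp$-trees of height at most $\eta_0+2$ and values in $I\setminus J$.
Apply the induction hypothesis to the word of these values.
\end{proof}

\section{Overview}\label{s:over}

Take first $k=0$, and call a set of types a mosaic if they agree on the shared letters.
We try to realize all types of a mosaic in indistinguishable states.
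Normally, when one of them follows a path, all the others must follow it in step.
The exception is the phenomenon found in~\cite{Gat}.
During a long loop a mosaic $Z$ may shrink to a subset $X$, provided each member of $Z$ can make a detour and return as a member of $X$.
We call this a \emph{drop}.
Drops inside other drops force us to track decreasing chains of mosaics, called \emph{flags}.
Each level of tests repeats the construction, with the mosaics of one level as the types of the next.

The proof has five steps.
\begin{enumerate}[(1)]
\item From $\phi_0,\phi_1$ we build finite systems $\Sys_k,\dots,\Sys_{-1}$, each exponentially larger than the one before (Section~\ref{s:sys}).
\item Inseparability gives a ``sustainable'' set of types in $\Sys_{-1}$ (Lemma~\ref{l:complete}).
\item Such a set gives indistinguishable models (Lemma~\ref{l:sound}).
\item Sustainability can be checked within the claimed bounds (Lemma~\ref{l:upper}).
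\item One family of models, the twisted rings, gives both the counterexamples and the lower bounds (Section~\ref{s:low}).
\end{enumerate}

\section{Types, Flags and Drops}\label{s:sys}

Until Section~\ref{s:low} we fix $k$, the vocabulary $\sigma$ and arbitrary PDL formulas $\phi_0,\phi_1$.

\begin{definition}
A \emph{system} consists of the following data.
\begin{itemize}
\item A finite set $D$ of \emph{demands}, a subset $T$ of \emph{types}, and a map $\pi\colon D\to T$ that is the identity on $T$. Some demands outside $T$ are \emph{open}. Each type $t$ has a valuation $\lambda(t)\subseteq P$.
\item A $\sharp$-semigroup $S$, and a relation $\rel{s}$ on $D$ for each $s\in S$.
\item An element $\mu(a,Y)\in S$ for each $a\in A$ and $Y\subseteq T$.
\end{itemize}
For types we write $t\rel{a}t'$ if $t\rel{\mu(a,\{t'\})}t'$.
We require that $t\rel{\mu(a,Y)}t'$ iff $t\rel{a}t'$ and $t'\in Y$.
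\end{definition}

\paragraph{The first system.}
For each subformula $\dia\alpha\chi$ of $\phi_0,\phi_1$ fix a nondeterministic automaton for $\alpha$ of linear size that reads atomic programs and tests.
Different subformulas get disjoint sets of states.
Let $\alpha_q$ be a program for this automaton started in state $q$.
Let $\Phi$ consist of $P$, the subformulas of $\phi_0,\phi_1$, and all $\dia{\alpha_q}\chi$ and $\dia b\dia{\alpha_q}\chi$, where $b$ is an atomic program of $\sigma,\phi_0$ or $\phi_1$.

The types of $\Sys_k$ are the satisfiable $\Phi$-types, viewed as subsets of $\Phi$, with $\lambda(t)=t\cap P$.
The other demands are the pairs $(t,q)$ with $\dia{\alpha_q}\chi\in t$, and $\pi(t,q)=t$.
Write $q\Rightarrow_tq'$ if $q'$ is reached from $q$ by tests that belong to $t$.
The demand $(t,q)$ is open unless $q\Rightarrow_tq'$ for some $q'$ such that either
\begin{itemize}
\item $q'$ is final and $\chi\in t$, or
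\item there is a transition $q'\rel{b}q''$ with $b\notin A$ and $\dia b\dia{\alpha_{q''}}\chi\in t$.
\end{itemize}
For $a\in A$ put $t\rel{a}t'$ if $\xi\in t'$ implies $\dia a\xi\in t$ for all $\dia a\xi\in\Phi$.
Put $(t,q)\rel{a}(t',q'')$ if $t\rel{a}t'$ and $q\Rightarrow_tq'\rel{a}q''$ for some $q'$.
Finally, $S$ consists of all binary relations on $D$, the map $\sharp$ is the identity, $\rel{s}$ is $s$ itself, and
\[\mu(a,Y):=\{(d,d')\mid d\rel{a}d',\ \pi(d')\in Y\}.\]

Consider a map $\rho$ from the states of a $\sigma$-model to $T$ that preserves valuations and edges.
A path $v_0\rel{a_1}\cdots\rel{a_n}v_n$ \emph{carries} $d_0$ to $d_n$ if there are demands $d_0\rel{a_1}\cdots\rel{a_n}d_n$ with $\pi(d_j)=\rho(v_j)$.
We call $\rho$ a \emph{run} if each open $d$ with $\pi(d)=\rho(v)$ is carried to a non-open demand by some path from $v$.

\begin{lemma}\label{l:run}
In any model, the map sending states to their $\Phi$-types is a run on the $\sigma$-reduct.
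Conversely, a $\sigma$-model with a run $\rho$ can be extended so that each old state $v$ satisfies exactly the subformulas of $\phi_0,\phi_1$ in $\rho(v)$, and satisfies the same $\sigma$-formulas as before.
\end{lemma}
\begin{proof}
The first claim follows from the definitions.
For the second, add a disjoint model with a state $w_t$ of type $t$ for each $t$.
At an old state $v$, interpret the other letters by $\rho(v)$, and for $b\notin A$ give $v$ the $b$-successors of $w_{\rho(v)}$.
Now use induction on subformulas, treating all $\dia{\alpha_q}\chi$ together.
If such a formula is in $\rho(v)$, the demand $(\rho(v),q)$ supplies a witnessing path, possibly continued in an added model.
If it is true at $v$, membership propagates backwards along a witnessing path, starting from its last old state.
\end{proof}

\paragraph{The derived system.}
Let $\Sys$ be a system.
A \emph{mosaic} is a nonempty set of types with a common valuation.
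A \emph{flag} is a sequence $F=F_1\cdots F_r$ of mosaics with $r\ge1$ and $F_1\supseteq\dots\supseteq F_r$.
It is \emph{over} a set $\mathcal Y$ of mosaics if all its entries belong to $\mathcal Y$.
Inclusion of flags is entrywise, and juxtaposition is concatenation.

A \emph{triple} $(F,s,G)$ consists of two flags of equal length and a \emph{weight} $s\in S$.
We put $(F,s,G)(G,s',H)=(F,ss',H)$, and $(F,s,F)^\sharp=(F,s^\sharp,F)$ if $s$ is idempotent.
With a zero for undefined products, the triples of each fixed length form a $\sharp$-semigroup.
To \emph{reindex} a triple is to delete or repeat entries, in the same way in both flags, leaving at least one.

Let $S'$ consist of the sets of triples that are closed under reindexing and under replacing the first flag by a flag included in it (\emph{shrinking}).
It is a semigroup under elementwise multiplication.
A triple has fewer than $2|T|$ distinct columns $(F_j,G_j)$.
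Hence an element of $S'$ is determined by its triples of length $2|T|$, and $S'$ is finite.

\begin{definition}\label{d:sharp}
Let $E\in S'$ be idempotent.
A \emph{drop} is a flag $FZX$, where $Z$ and $X$ are mosaics and $F$ may be empty.
For a set $\D$ of drops, let $E_\D$ be the least set of triples that contains $E$, is closed under products and $\sharp$, and satisfies the \emph{drop rule}:
\begin{center}
if $FZX\in\D$, $s$ is idempotent and $(FZXH,s,FZXH)\in E$, then $(FZH,s,FXH)\in E_\D$.
\end{center}
Here $H$ may be empty.
We call $\D$ \emph{self-supporting} if for all $FZX\in\D$ and $z\in Z$ there are $(FZ,s,FZ)\in E_\D$ and $x\in X$ with $z\rel{s}x$.
Unions of self-supporting sets are self-supporting.
Put $E^\sharp:=E_\D$ for the largest one.
\end{definition}

\begin{lemma}\label{l:sharp}
We have $E\subseteq E_\D=EE_\D E$ for every $\D$, and $S'$ is a $\sharp$-semigroup.
\end{lemma}
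\begin{proof}
The inclusion $E_\D\subseteq EE_\D E$ follows by induction on the generation of $E_\D$.
We use $E=E^3$ and $ss^\sharp s=s^\sharp$.
For the drop rule we use that $(FZH,s,FZH)$ and $(FXH,s,FXH)$ are in $E$ by reindexing.
It follows that $E_\D$ is idempotent and closed under shrinking.

It remains to treat reindexing for the largest self-supporting $\D$.
Let $\D'$ consist of all $F'ZX$ with $FZX\in\D$, where $F'$ is empty or a reindexing of $FZ$.
Reindexing a conclusion of the drop rule gives a triple $(F'Z^mH',s,F'X^mH')$.
For $m=0$ it is in $E$.
Otherwise it is the product of $m$ conclusions for $\D'$, which change the entries $Z$ to $X$ from right to left.
So all reindexings of triples in $E_\D$ lie in $E_{\D'}$.
Since $F'Z$ is a reindexing of $FZ$, this shows that $\D'$ is self-supporting.
Hence $\D'\subseteq\D$.
\end{proof}

The \emph{derived system} $\Sys'$ has the mosaics of $\Sys$ as its types, with their common valuations.
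Its other demands are the pairs $(X,d)$ with $\pi(d)\in X$.
Such a pair projects to $X$ and is open iff $d$ is.
The semigroup is $S'$, and for $R\in S'$ we put
\begin{align*}
X\rel{R}Y&\quad\text{iff}\quad(X,s,Y)\in R\text{ for some }s,\\
(X,d)\rel{R}(Y,d')&\quad\text{iff}\quad(X,s,Y)\in R\text{ and }d\rel{s}d'\text{ for some }s.
\end{align*}
The generator $\mu'(a,\mathcal Y)$ consists of all $(F,\mu(a,Y),G)$ such that $G$ is over $\mathcal Y$, the set $Y$ is included in the last entry of $G$, and for each $j$ every element of $F_j$ has an $a$-successor in $G_j$.

Put $\Sys_{i-1}:=\Sys_i'$ for $i=k,\dots,0$, and write $T_i,S_i$ for the components of $\Sys_i$.

\begin{definition}
A set $\Fam\subseteq T_{-1}$ is \emph{sustainable} if for each open demand $d$ with $\pi(d)\in\Fam$ we have $d\rel{R}d'$ for some non-open $d'$ with $\pi(d')\in\Fam$ and some $R$ generated from the elements $\mu(a,\Fam)$ by products and $\sharp$.
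\end{definition}

For $t_0,t_1\in T_k$ with equal valuations put $W_{k-1}:=\{t_0,t_1\}$ and $W_{i-1}:=\{W_i\}$, so that $W_i\in T_i$.
The next two sections show that $\phi_0,\phi_1$ are $k$-inseparable iff
\begin{equation}\label{crit}
\text{$W_{-1}$ lies in a sustainable set, for some $t_0\ni\phi_0$ and $t_1\ni\phi_1$ with equal valuations.}\tag{$*$}
\end{equation}

\section{From Models to Systems}\label{s:compl}

A \emph{point} is a state of a $\sigma$-model with a run $\rho$.
A class of points is \emph{$i$-definable} if a formula of $\PDL_i$ defines it.
For $i=-1$ we allow only the full and the empty class.
An \emph{$i$-program} is a set of nonempty paths that is empty or is described by a program with tests in $\PDL_i$ (without tests if $i=-1$).

Put $\Pt_k(U):=\{\rho(v)\mid v\in U\}$.
Suppose $\Pt_i$ is defined, where $i\ge0$.
Fix an increasing sequence of finite sets that contain $P$ and exhaust $\PDL_i$.
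The \emph{$\ell$-class} $[v]_\ell$ consists of the points that agree with $v$ on the $\ell$-th set.
Define
\[X_\ell(v):=\Pt_i([v]_\ell),\qquad
\Pt_{i-1}(U):=\{X\in T_{i-1}\mid\forall\ell\ \exists v\in U:X\subseteq X_\ell(v)\}.\]
The level $i$ will always be clear from the context.
There are only finitely many mosaics, so downward induction on $i$ gives the following.
\begin{itemize}
\item $\Pt_i$ is monotone and commutes with finite unions.
\item $X_\ell(v)$ is a mosaic with the valuation of $v$, and it decreases with $\ell$.
\item For each $U$ and all large $\ell$, we have $X_\ell(v)\in\Pt_{i-1}(U)$ for all $v\in U$.
\end{itemize}

A \emph{vector} $\vl$ is a nondecreasing sequence $\ell_1,\dots,\ell_r$ of natural numbers.
It gives a flag $X_{\vl}(v)$.
A \emph{gauge} is a strictly increasing $g\colon\mathbb N\to\mathbb N$ with $g(\ell)>\ell$, applied to vectors entrywise.

\begin{definition}
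An element $s\in S_k$ \emph{covers} a $k$-program $K$ if $(d,d')\in s$ whenever a $K$-path carries $d$ to $d'$.

An element $R\in S_{i-1}$ \emph{covers} an $(i-1)$-program $K$ if there are a number $\ell_0$ and a gauge $g$ with the following property.
For every vector $\vl$ with entries at least $\ell_0$ there are $i$-programs $K_s$, covered by $s\in S_i$, such that each $K$-path, say from $v$ to $v'$, lies in some $K_s$ with
\[(X_{g(\vl)}(v),s,X_{\vl}(v'))\in R.\]
\end{definition}

By shrinking, $g$ may always be replaced by a larger gauge.

\begin{lemma}\label{l:cover}
The following hold in $\Sys_i$ for $-1\le i\le k$.
All programs are $i$-programs and all classes are $i$-definable.
\begin{enumerate}[(C1)]
\item If $Y\supseteq\Pt_i(U)$, then $\mu(a,Y)$ covers the set of $a$-edges ending in $U$.
\item The programs covered by $s$ are closed under finite unions and under passing to smaller programs.
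\item If $s$ covers $K$ and $s'$ covers $K'$, then $ss'$ covers $K;K'$.
\item If an idempotent $e$ covers $K$, then $e^\sharp$ covers $K^+$.
\end{enumerate}
Moreover, take finitely many $K_j,s_j,U_j$ such that $s_j$ covers $K_j$ and all $K_j$-paths end in $U_j$.
\begin{enumerate}[(C1),start=5]
\item If every point of $U$ starts a path in some $K_j$, then for each $x\in\Pt_i(U)$ there are $j$ and $x'\in\Pt_i(U_j)$ with $x\rel{s_j}x'$.
\item If every nonempty path from $U$ is in some $K_j$, then for each open $d$ with $\pi(d)\in\Pt_i(U)$ there are $j$ and a non-open $d'$ with $d\rel{s_j}d'$ and $\pi(d')\in\Pt_i(U_j)$.
\end{enumerate}
\end{lemma}

We note a consequence of (C2)--(C4), proved by induction on the height $\eta$.
\begin{enumerate}[$(\dagger)$]
\item Given programs $K_s$ covered by $s$, there are programs $K_s^\eta$ covered by $s$ such that $K_s^\eta$ contains $K_{s_1};\dots;K_{s_m}$ whenever $s_1\cdots s_m$ has a $\sharp$-tree of height at most $\eta$ and value $s$.
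\end{enumerate}

\begin{proof}
For $i=k$ all items follow from the definition of a run.
We assume them for $\Sys_i$ and prove them for $\Sys_{i-1}$, writing $T=T_i$.

Item (C2) follows by taking maxima of gauges and unions of the programs $K_s$.
Item (C3) follows by composing gauges and concatenating these programs.

For (C1), choose $g$ so that the $g(\ell)$-class of a point determines which $\ell$-classes its $a$-successors meet.
If $v\rel{a}v'$, then by (C1) and (C5) for $\Sys_i$ each element of $X_{g(\ell)}(v)$ has an $a$-successor in $X_\ell(v')$.
If $v'\in U$ and $\ell_0$ is large, then $X_{\vl}(v')$ is over $\Pt_{i-1}(U)$.
Finally, the $a$-edges ending in $[v']_{\ell_r}$ are covered by $\mu(a,X_{\ell_r}(v'))$.

For (C5) and (C6), let $R_j$ cover $K_j$ and let $X\in\Pt_{i-1}(U)$.
Choose $\ell$ large and then $\ell'$ larger still, so that in particular $U$ is a union of $\ell'$-classes.
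Take $v\in U$ with $X\subseteq X_{\ell'}(v)$.
Each $K_j$-path from $[v]_{\ell'}$ to a point $v'$ lies in a program $K_{j,s}$ covered by $s$, with $(X,s,X_\ell(v'))\in R_j$ and $X_\ell(v')\in\Pt_{i-1}(U_j)$.
This gives (C5).
For (C6) and a demand $(X,d)$, split the programs $K_{j,s}$ according to the $\ell$-class of the endpoint, and keep the parts that were just used.
Then apply (C6) for $\Sys_i$ to $d$ and $[v]_{\ell'}$.

It remains to prove (C4).
Let the idempotent $E$ cover $K$ with $\ell_0$ and $g$.
All arguments of $X$ below are at least $\ell_0$.
By reindexing and (C2), it suffices to verify covering for vectors of length at most $2|T|$.

Let $\D_g$ be the set of drops $FZX$ of length at most $2|T|+1$ for which some $K^+$-path from $v$ to $v'$ and some vector $\vl$ satisfy
\[X_{g(\vl)}(v)\supseteq FZZ\qquad\text{and}\qquad X_{\vl}(v')=FZX.\]
This finite set decreases as $g$ grows.
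So we can enlarge $g$ until $\D:=\D_g$ equals $\D_{g''}$ for all $g''\ge g$.

\textbf{Claim.}
There is a gauge $g'$ such that the definition of covering $K^+$ is satisfied by $E_\D$ and $g'$, for all vectors of length $r\le2|T|$.

We first derive (C4) from the Claim, by showing that $\D$ is self-supporting.
Take $g''\ge g,g'$ such that the $g''(\ell)$-class of a point determines which $\ell$-classes it reaches by $K^+$.
This is possible because the tests of $K$ are in $\PDL_{i-1}$.
Let $FZX\in\D=\D_{g''}$ be witnessed by $v,v'$ and $\ell_1,\dots,\ell_{m+1}$.
Put $C=[v]_{g''(\ell_{m+1})}$ and $C'=[v']_{\ell_{m+1}}$.
Then $Z\subseteq\Pt_i(C)$ and $X=\Pt_i(C')$, and every point of $C$ has a $K^+$-path to $C'$.
By the Claim for $\ell_1,\dots,\ell_m$ and shrinking, each such path lies in a program covered by some $s$ with $(FZ,s,FZ)\in E_\D$.
Now (C5) for $\Sys_i$ gives, for each $z\in Z$, such an $s$ and an $x\in X$ with $z\rel{s}x$.
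Thus $E_\D\subseteq E^\sharp$, and $E^\sharp$ covers $K^+$.

\emph{Proof of the Claim.}
Write $Y_j(v):=X_{g^j(\ell_0)}(v)$.
For each vector $\vj$, the covering of $K$ lets us label any $K$-path from $u$ to $u'$ with triples $(Y_{\vj+m}(u),s,Y_{\vj}(u'))\in E$, for all $m\ge1$.
The path then lies in a program that is covered by $s$ and depends only on $\vj$ and $s$.
Choose $c$ so that every product of $c$ composable triples of length $r+1$ has an idempotent factor; this is possible by Ramsey's theorem.
Put $\delta:=cr^2|T|$.

Fix $\vl$ of length $r$ and a path $v_0\rel{K}\cdots\rel{K}v_n$, whose $K$-paths we call \emph{steps}.
We label it backwards with composable triples of $E_\D$, maintaining a vector $\vj$ such that the flag at the current state $u$ is $Y_{\vj}(u)$.
The last step gets a triple $(Y_{\vl+1}(v_{n-1}),s,X_{\vl}(v_n))\in E$, and we set $\vj:=\vl+1$.
As long as at least $c$ steps remain, we make \emph{attempts} on the coordinates $\kappa=1,\dots,r$ in cyclic order.
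Put $j_0:=0$.
\begin{itemize}
\item If $j_\kappa-\delta<\max(j_{\kappa-1},\ell_\kappa)$, the attempt is \emph{idle}.
We label one step and add $1$ to all coordinates.
\item Otherwise we insert a coordinate $j_\kappa-\delta$ before $j_\kappa$ and label $c$ steps.
At each step we add the same number from $\{1,\dots,r|T|\}$ to all coordinates.
We choose it so that at the new state
\begin{equation}\label{stable}
Y_{j_h}=Y_{j_h+1}\quad\text{for all }h<\kappa.
\end{equation}
This is possible because each $h$ excludes fewer than $|T|$ numbers.

Among the $c$ triples there is an idempotent factor $(FZXH,s,FZXH)$, with $Z$ at the inserted coordinate.
The attempt ends at the first state of this factor, and we discard the labels before it.
We delete the inserted coordinate from $\vj$ and from the labels after the factor.
If $FZX\in\D$, the attempt \emph{succeeds}: the factor gets the label $(FZH,s,FXH)$ and we lower $j_\kappa$ by $\delta$.
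If not, it \emph{fails} and the factor gets the label $(FXH,s,FXH)$.
\end{itemize}
Each of the fewer than $c$ remaining steps adds $1$ to all coordinates.
Throughout, $\vj$ is nondecreasing and $\vj\ge\vl$.

We show by induction on $\kappa$ that $j_\kappa-\ell_\kappa$ is bounded by some $b_\kappa$ independent of $\vl$ and the path. Put $b_0=0$.
Let $x_m$ be the value of $j_\kappa$ at the end of the $m$-th attempt on $\kappa$, before any lowering.
An attempt adds at most $\delta/r$.
So $x_{m+1}\le x_m+\delta$ always, and $x_{m+1}\le x_m$ after a success.
After an idle attempt, $x_{m+1}\le\ell_\kappa+b_{\kappa-1}+2\delta$, and the same bound holds for $x_1$.

The \emph{record} of a failure consists of its drop $FZX$ and the numbers $j_h-\ell_h$ for $h<\kappa$.
By induction the number of possible records is bounded.
If failures $m<m'$ have the same record, then $x_{m'}\le x_m+\delta$.
Indeed, suppose $x_{m'}-\delta\ge x_m+1$.
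Let $u$ and $u'$ be the states where attempts $m$ and $m'$ end, and put $\vec n=(j_1,\dots,j_{\kappa-1},x_m-\delta,x_m)$.
There is a $K^+$-path from $u'$ to $u$, and $Y_{\vec n}(u)=FZX$.
By \eqref{stable} at $u'$ we have $Y_{\vec n+1}(u')\supseteq FZZ$.
So $FZX\in\D$, contradicting failure.

Let $q_m$ be the number of different records seen before attempt $m$.
Comparing each failure with the first one having its record, induction on $m$ gives
\[x_m\le\ell_\kappa+b_{\kappa-1}+2\delta(1+q_m).\]
Between attempts and after the last one, $j_\kappa$ grows by at most $\delta+c$.
This gives $b_\kappa$.

Let $b\ge1$ bound all $b_\kappa$ for all $r\le2|T|$, and put $g'(\ell):=g^{\ell+b}(\ell_0)$.
The path is now labelled by a composable sequence in $E_\D$ that starts with a flag including $X_{g'(\vl)}(v_0)$ and ends with $X_{\vl}(v_n)$.
For fixed $\vl$ only finitely many vectors are ever used, and each label spans at most $c$ steps.
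By (C2) and (C3) there are therefore programs $K_s$, covered by $s$ and independent of the path, that contain every segment whose label has weight $s$.
Apply Lemma~\ref{l:tree} to the sequence of labels.
The value of the resulting tree is in $E_\D$, and its weights form a $\sharp$-tree of bounded height over $S_i$.
Now $(\dagger)$ and shrinking give the Claim.
\end{proof}

\begin{lemma}\label{l:complete}
Let $\Fam^*$ be $\Pt_{-1}$ of the class of all points.
Then $\Fam^*$ is sustainable.
If $\phi_0,\phi_1$ are $k$-inseparable, then \eqref{crit} holds with $\Fam^*$.
\end{lemma}
\begin{proof}
By (C1), $\mu(a,\Fam^*)$ covers $a$.
By Lemma~\ref{l:tree} and $(\dagger)$, the nonempty paths are a finite union of programs covered by elements generated from these.
So (C6) gives sustainability.

If the pair is inseparable, Lemma~\ref{l:run} and the pigeonhole principle give $t_0\ni\phi_0$ and $t_1\ni\phi_1$ with $W_{k-1}\in\Pt_{k-1}(\text{all})$.
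Since $\Pt_i$ commutes with finite unions, $x\in\Pt_i(\text{all})$ implies $\{x\}\in\Pt_{i-1}(\text{all})$.
Hence $W_{-1}\in\Fam^*$.
\end{proof}

\section{From Systems to Models}\label{s:sound}

Fix a finite set $\Delta\subseteq\PDL_k$ that contains $P$ and is closed under subformulas, including tests.
Put $\Delta^i:=\Delta\cap\PDL_i$ and $\Delta^{-1}:=\varnothing$.

Consider a $\sigma$-model in which each state $v$ has an \emph{annotation} $\ann(v)\subseteq T_i$.
A \emph{plan} has a source, a target, a weight in $S_i$ and a set of paths.
Plans are built by three rules.
\begin{itemize}
\item An edge $u\rel{a}u'$ with a set $Y\subseteq\ann(u')$ is a plan of weight $\mu(a,Y)$. Its only path is that edge.
\item Consecutive plans $q,q'$ give a plan $qq'$. Weights are multiplied and paths concatenated.
\item A plan $q$ from $u$ to $u$ of idempotent weight $s$ gives a plan $q^\sharp$ of weight $s^\sharp$. Its paths are the concatenations of one or more paths of $q$.
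\end{itemize}
A \emph{thread} is a sequence $(v_0,d_0),\dots,(v_n,d_n)$ with $n\ge0$ and $\pi(d_j)\in\ann(v_j)$, together with plans from $v_{j-1}$ to $v_j$ whose weights $s_j$ satisfy $d_{j-1}\rel{s_j}d_j$.
Its paths are the concatenations of paths of these plans.

\begin{definition}
Such an annotated model is an \emph{$i$-witness} if the following hold at each state $v$.
\begin{enumerate}[(W1)]
\item For $x\in\ann(v)$, the valuations of $v$ and $x$ agree on the letters in $\Delta^i$.
\item If $\pi(d)\in\ann(v)$, then some thread from $(v,d)$ ends in a non-open demand.
\item If $\dia\alpha\chi\in\Delta^i$ holds at $v$ and $x\in\ann(v)$, then some thread of types from $(v,x)$ ends at a $\chi$-state and has only $\alpha$-paths.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:step}
Let $0\le i\le k$ and let $\mathcal G$ be an $(i-1)$-witness.
There is an $i$-witness $\mathcal G'$ in which every mosaic occurring in an annotation of $\mathcal G$ is the annotation of some state.
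\end{lemma}

We fix $\mathcal G$ and assemble $\mathcal G'$ from pieces, one for each plan of $\mathcal G$.

\paragraph{Networks.}
A \emph{network} is a graph in which each vertex $v$ has a \emph{base} $u\in\mathcal G$ and a flag over $\ann(u)$.
The last entry of the flag is $\ann(v)$, and it gives $v$ its valuation.
An edge is either an $a$-edge lying over an $a$-edge of $\mathcal G$, or a \emph{silent} edge between vertices with the same base and valuation.
So paths project to paths of $\mathcal G$.
We view a network as an annotated model whose $a$-transitions consist of any number of silent edges followed by an $a$-edge.

A network is \emph{rooted} if it has a distinguished \emph{root} with base $u$ and flag $X$ for each $u$ and $X\in\ann(u)$.
In addition, each vertex must have a silent edge to \emph{its} root, the one given by its base and the first entry of its flag.

If a silent path leads from $v$ to $v'$, any plan from $v'$ can be \emph{restarted} at $v$.
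To do so, replace a leading $q^\sharp$ by $qq^\sharp$ until the plan begins with a transition, and let that transition start at $v$.
The weight and target are unchanged, and no new projections of paths arise.
A \emph{loose thread} is a thread of types that may also follow silent edges, keeping a type that belongs to both annotations.
If it ends with a plan, restarting turns it into a thread.

Label each edge of $\mathcal G$ by its program and the $\Delta^{i-1}$-types of its ends.
For $\dia\alpha\chi\in\Delta^i$, the nonempty $\alpha$-paths form a regular language over these labels.
Let $h$ be a morphism into a finite monoid that recognizes all these languages and sends only the empty word to $1$.
The \emph{value} $h(p)$ of a network path is that of its projection.

For now, evaluate $\Delta^i$ in networks \emph{relatively}, that is, with each test evaluated at the base in $\mathcal G$.
The \emph{colour} of a vertex consists of its valuation, its relative $\Delta^i$-type and the $\Delta^{i-1}$-type of its base.
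Its \emph{view} consists of its colour and the set of pairs $(h(p),\text{colour of the end of }p)$, for all paths $p$ from it that end with a non-silent edge.
The number of possible views is finite and independent of the network.
By induction on formulas, the views in a set $U$ of vertices are determined by the subnetwork on $U$, the edges leaving $U$, and the views of their targets.

\paragraph{Boxes.}
Let $q$ be a plan of $\mathcal G$ from $u$ to $u'$ with weight $R\in S_{i-1}$.
A \emph{box} for $q$ is a network $B$ divided into layers $1,2,\dots$, with a map $v\mapsto v\dn$ from each layer $r+1$ to layer $r$.
It has distinct \emph{ports}: inputs $\inn_F$ with base $u$, for the flags $F$ over $\ann(u)$, and outputs $\out_F$ with base $u'$, for those over $\ann(u')$.
These ports have flag $F$ and lie in layer $|F|$.
The other vertices are \emph{inner}.

Write $B_{\le r}$ for the first $r$ layers.
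An \emph{occurrence} of $B_{\le r}$ is a map $f$ into a rooted network that preserves bases, flags and labelled edges.
For inner $v$, every edge leaving $f(v)$ must be the image of an edge leaving $v$, or the edge to its root.
A box must satisfy five conditions.
\begin{enumerate}[(B1)]
\item The flag of $v\dn$ is an initial segment of that of $v$, and a silent path leads from $v$ to $v\dn$.
Every edge between different layers is a silent edge $v\to v\dn$.
The map $\dn$ sends an edge within a layer to an edge with the same label, except that it may collapse a silent edge to a vertex.
\item We have $\inn_{FX}\dn=\inn_F$ and $\out_{FX}\dn=\out_F$, with silent edges $\inn_{FX}\to\inn_F$ and $\out_{FX}\to\out_F$.
No other edge enters an input or leaves an output.
\item All paths from an input to an output have one value $h(B)\ne1$ and project to paths of $q$.
\item If $(F,s,G)\in R$, then $G$ is over $\ann(u')$.
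If also $F$ is over $\ann(u)$, then layer $|F|$ contains a plan of weight $s$ from $\inn_F$ to $\out_G$.
\item Let $f$ be an occurrence of $B_{\le r}$, let $p$ be a path in $B_{\le r}$ from $v$ to $v'$, and let $x\in\ann(v)$.
Then $B_{\le r}$ contains a loose thread from $(v,x)$ to some vertex $v''$, all of whose paths have value $h(p)$, such that $f(v'')$ and $f(v')$ have the same view and the same root.
If $v'$ is a port, then $v''=v'$.
If $p$ ends with a non-silent edge, the thread ends with a plan.
\end{enumerate}

\begin{lemma}\label{l:box}
Every plan of $\mathcal G$ has a box.
\end{lemma}
\begin{proof}
We use induction on the plan.

\emph{Edges.}
For $u\rel{a}u'$ take only the ports and the edges in (B2).
Add $\inn_F\rel{a}\out_G$ whenever $|F|=|G|$ and, for each $j$, every element of $F_j$ has an $a$-successor in $G_j$.
Each edge can then be followed by each type in the annotation of its source, which gives (B5).
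The other conditions are immediate.

\emph{Products.}
Identify the outputs of the first box with the inputs of the second.
An occurrence of the result restricts to occurrences of both parts.
For (B5), cut the path at a shared port.

\emph{Iteration.}
Let $B$ be a box for a plan $q$ from $u$ to $u$ of idempotent weight $E$.
Replace $B$ by a power of itself so that $e:=h(B)$ is idempotent.
Its paths from inputs to outputs now project to paths of $q^\sharp$.
Let $\D$ be the largest self-supporting set for $E$, and let $n$ be the factorial of the number of views.
All flags below are over $\ann(u)$.
The new box has the following parts.
\begin{itemize}
\item A \emph{hub} $o_F$ for each flag $F$, and three copies of $B$.
The outputs of the first copy, both kinds of ports of the \emph{loop copy}, and the inputs of the last copy are identified with the hubs.
The remaining ports are the ports of the new box.
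\item For each $FZX\in\D$, with $m=|FZ|$, a \emph{chain} of copies $B^1,\dots,B^{2n}$ of the layers of $B$ above $m$.
Their edges from layer $m+1$ to layer $m$ lead into the loop copy.
For each flag $FZXH$, identify $\out_{FZXH}$ of $B^j$ with $\inn_{FZXH}$ of $B^{j+1}$.
This gives vertices $c_{H,0},\dots,c_{H,2n}$, from the input of $B^1$ to the output of $B^{2n}$.
Add a silent \emph{entry} edge $o_{FZH}\to c_{H,0}$ and a silent \emph{exit} edge $c_{H,2n}\to o_{FXH}$.
\end{itemize}
Layer $r+1$ of each $B^j$ is placed in layer $r$ of the new box.
The new map $\dn$ is the old one, except on the bottom layer of a chain, where for $m\ge2$ it is the old one applied twice.
The new map collapses the edges from that layer into the loop copy, and also the entry and exit edges with $H$ empty.
So (B1) holds, and (B2) is clear.
From here on, $\dn$ denotes the old map.

Each $B^j$ together with the first $m$ layers of the loop copy forms a full copy of $B$.
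Thus an occurrence of the new box restricts to occurrences of all the copies.
Cutting a path at the ports of the copies gives \emph{pieces}, each an entry edge, an exit edge or a path in a copy of $B$.
A piece between ports is silent, or it runs from an input to an output and has value $e$.
This proves (B3).
It also shows that all non-silent paths between hubs have value $e$.

For (B4) we show that each $(F,s,G)\in E_\D$ with $F$ over $\ann(u)$ is realized by a plan from $o_F$ to $o_G$ in layer $|F|$.
Second flags are over $\ann(u)$ because $E_\D=EE_\D E$.
For triples of $E$ use the loop copy. Products and $\sharp$ are clear.
For the drop rule, take the entry edge and the plan for $(FZXH,s,FZXH)$ in each $B^j$.
Then take the exit edge and the plan for $(FXH,s,FXH)$ in the loop copy.
After restarting, this is a plan of weight $s^{2n+1}=s$.
Now (B4) follows from $E^\sharp=EE^\sharp E$.

For (B5), fix an occurrence, which we omit from the notation.
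Consider a chain whose bottom layer belongs to this occurrence.
Write $c_j$ for $c_{H,j}$ with $H$ empty, and let $U_j$ be the bottom layer of $B^j$ without $c_j$.
We first show that
\begin{equation}\label{twin}
v\text{ and }v\dn\text{ have the same view for all }v\in U_1\cup\dots\cup U_n.
\end{equation}
Edges leaving $U_j$ go to $c_j$, to the loop copy or to roots, in the same way for all $j$.
So there is a function $\Psi$ on views that sends the view of $c_j$ to that of $c_{j-1}$, for every $j$.
Since $\Psi^{2n}=\Psi^n$, the vertices $c_0$ and $c_n$ have the same view.
Silent edges join $c_0$ and $o_{FZ}$ in both directions, so $c_n$ has the view of $o_{FZ}=c_n\dn$.

Now \eqref{twin} follows by induction on formulas.
A path from $v\dn$ is also available from $v$, by (B1).
A path from $v$ can be mapped by $\dn$ for as long as it stays in $U_1\cup\dots\cup U_n$.
If it leaves for the loop copy or a root, the image arrives at the same vertex.
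If it leaves at $c_n$, the image arrives at $o_{FZ}$, which has the same view.
The same argument applies to the paths recorded in the views.

Let $p$ be the path in (B5).
Whenever $p$ takes an entry edge $o_{FZ}\to c_0$ and does not go on to $c_1$ through $U_1$, replace its stay in $U_1$ by the image under $\dn$.
This preserves the value.
It changes the endpoint only if $p$ ends during that stay, and then it preserves the view, by \eqref{twin}, and the root.
So we may assume that each entry edge $o_{FZ}\to c_0$ is followed by a piece from $c_0$ to $c_1$, which has value $e$.

Follow the pieces one after another, using (B5) for $B$.
Exit edges and the other entry edges keep the annotation, so the current type can follow them.
At an entry edge $o_{FZ}\to c_0$, let $z\in Z$ be the current type.
Since $\D$ is self-supporting, there is a plan from $o_{FZ}$ to itself whose weight takes $z$ to some $x\in X=\ann(c_0)$.
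Insert this plan and continue with $x$.
All its paths have value $e$ and the next piece has value $e$, so the total value is unchanged.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:step}]
Let $\mathcal G'$ consist of the roots and a box for every plan of $\mathcal G$.
Add the silent edges from all vertices to their roots.
Also add a silent edge from the root for $(u,X)$ to $\inn_X$ in each box with source $u$.
Then each $B_{\le r}$ occurs in $\mathcal G'$, and (W1) holds.

Consider a thread of $\mathcal G$ whose demands project to the mosaics $X_0,\dots,X_n$.
Each of its steps is justified by a triple $(X_{j-1},s_j,X_j)$.
By (B4) this triple gives a plan of weight $s_j$ through the corresponding box, and these plans can be joined through the roots.
By (B3), their paths project to paths of the thread.
We use this lifting twice, starting each time from a vertex $v$ and the first entry $X$ of its flag.

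First, each formula of $\Delta^{i-1}$ holds at $v$ iff it holds at the base of $v$.
This follows by induction, using (W1) for letters.
A path witnessing a diamond at $v$ projects to $\mathcal G$.
Conversely, (W3) for $\mathcal G$ gives a thread starting with $X$, which we lift.
So relative truth of $\Delta^i$ in $\mathcal G'$ is ordinary truth.

Second, if $\pi(d)\in\ann(v)\subseteq X$, then lifting the thread that (W2) gives for $(X,d)$ proves (W2) for $\mathcal G'$.

For (W3), take a path $p$ witnessing $\dia\alpha\chi$ at $v$.
If it is empty, the empty thread will do.
Otherwise cut it at the roots and apply (B5) to each part.
Each loose thread ends at a vertex with the correct root, and its type lies in the annotation of that root, so it can continue.
The result ends with a plan, at a vertex with the view of the end of $p$.
All its paths have value $h(p)$ and are therefore $\alpha$-paths.
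\end{proof}

\begin{lemma}\label{l:sound}
If \eqref{crit} holds, then $\phi_0,\phi_1$ are $k$-inseparable.
\end{lemma}
\begin{proof}
A single state with a loop for each $a\in A$, annotated by a sustainable set, is a $(-1)$-witness.
Applying Lemma~\ref{l:step} $k+1$ times gives a $k$-witness with a state $v_0$ annotated by $\{t_0,t_1\}$.

Form the model of all pairs $(v,t)$ with $t\in\ann(v)$, with valuation $\lambda(t)$ and with $(v,t)\rel{a}(v',t')$ iff $v\rel{a}v'$ and $t\rel{a}t'$.
In $\Sys_k$ weights are relations and $\sharp$ is the identity.
So every thread gives a path in this model that lies over one of its paths and carries its first demand to its last.
By (W2), the map $(v,t)\mapsto t$ is a run.
By (W1), (W3) and induction on formulas, $(v,t)$ has the $\Delta$-type of $v$.
Lemma~\ref{l:run} now turns $(v_0,t_0)$ and $(v_0,t_1)$ into models of $\phi_0$ and $\phi_1$ with the same $\Delta$-type.
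Since $\Delta$ was arbitrary, the pair is inseparable.
\end{proof}

\section{The Algorithm}\label{s:alg}

\begin{lemma}\label{l:upper}
For fixed $k$, condition \eqref{crit} is decidable in $(k+2)$-\textsc{ExpSpace}, and in $(k+2)$-\textsc{ExpTime} if $|A|=1$.
\end{lemma}
\begin{proof}
The system $\Sys_k$ has exponentially many demands and a doubly exponential semigroup.
It can be computed in doubly exponential time, since satisfiability in PDL is in \textsc{ExpTime}~\cite{HKT}.

Suppose $\Sys_i$ has $j$-fold exponentially many demands and a $(j+1)$-fold exponential semigroup.
Then the number of its triples of length at most $2|T_i|+1$ is $(j+1)$-fold exponential.
Products and $\sharp$ in $S_{i-1}$ can be computed in time polynomial in this number.
For $\sharp$, only drops of length at most $2|T_i|+1$ matter, and we repeatedly delete the unsupported ones.
It follows that $\Sys_0$ can be computed in $(k+2)$-fold exponential time.
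The same bound holds for the demands of $\Sys_{-1}$ and for single operations in $S_{-1}$.
We can thus try all sets $\Fam$, and it remains to test whether a given $R$ is generated by the $\mu(a,\Fam)$.

Let $Q$ be the set of pairs $(F,s)$, where $F$ is a flag of length $2|T_0|$ and $s$ is in $S_0$ with an identity adjoined.
Represent $R$ by the relation on $Q$ containing $((F,s),(G,ss'))$ for $(F,s',G)\in R$.
This representation is injective and preserves products and inclusion.
In an idempotent relation $E$, every related pair is linked through a reflexive point.
Group the reflexive points into classes of mutually related ones.
Let $\nu(E)\le|Q|^2$ be the number of ordered pairs of classes that are not related.

If $E'=UEV$ is idempotent, where $U,V$ may be absent, then $\nu(E')\le\nu(E)$.
Indeed, for each $E'$-reflexive $x$ choose an $E$-reflexive $y_x$ with $x\,(UE)\,y_x\,(EV)\,x$.
Then $y_x\,E\,y_{x'}$ implies $x\,E'\,x'$, so unrelated pairs of classes are mapped injectively to unrelated pairs.

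If $E^\sharp\ne E$, then $\nu(E^\sharp)<\nu(E)$.
Indeed, $E\subseteq E^\sharp=EE^\sharp E$ shows that every $E^\sharp$-class contains an $E$-class.
It also shows that some two $E$-reflexive points are related by $E^\sharp$ but not by $E$.

So a term without redundant uses of $\sharp$ nests $\sharp$ at most $|Q|^2$ deep.
It can be guessed and evaluated from left to right with a stack of $|Q|^2+1$ elements of $S_{-1}$.
Savitch's theorem gives the space bound.

Now let $A=\{a\}$ and start with $\Fam=T_{-1}$.
Put $R=\mu(a,\Fam)$, and compute the idempotent $E=R^p$ for $p=(|Q|^2)!$ by repeated squaring.
Compute the union $\bar R$ of all products of $R$ and $E^\sharp$, by closing under products of triples.
Delete from $\Fam$ each $\pi(d)$ such that $d$ is open and has no non-open $\bar R$-successor projecting into $\Fam$.
Repeat until nothing changes. The final set is sustainable.

As long as $\Fam\supseteq\Fam^*$, the element $R^j$ covers $a^j$ and $E^\sharp R^j$ covers $(a^p)^+;a^j$.
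By (C6), no element of $\Fam^*$ is ever deleted.
By Lemmas~\ref{l:complete} and~\ref{l:sound}, it therefore suffices to check \eqref{crit} for the final set.
\end{proof}

\section{Countermodels and Lower Bounds}\label{s:low}

In this section $A$ is $\{a\}$ or $\{a,b\}$, and formulas use no other atomic programs.

\subsection*{Twisted rings}

Let $w\in A^+$ and $M,n\ge1$.
Take a cycle of positions whose edges spell $w^{Mn}$.
Every $n|w|$-th position is a \emph{gate}, and the gates cut the cycle into $M$ \emph{arcs}.
Each position has a valuation, and may have edges to \emph{side models} that are never left.

\begin{definition}
For $\eps\in\{0,1\}$, the \emph{ring} $\N_\eps$ has the following states besides the side models.
\begin{itemize}
\item A non-gate position has one state in each \emph{lane} $x\in\{0,1\}$. The letters $\gate,\inn,\out$ are false there.
\item A gate has four states, at which $\gate$ is true and $\inn,\out$ take all values. The lane is the value of $\inn$.
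\end{itemize}
A state in lane $x$ has the side edges of its position, and its \emph{heading} is $x\oplus\eps$.
If the next position is not a gate, it has an edge to the state in lane $x$ there.
Otherwise it has edges to the two states there at which $\out$ equals its heading.
\end{definition}

\begin{lemma}\label{l:ring}
For every finite set $\Delta$ of formulas there is an $n$ with the following property.
Suppose that, at the ring states of $\N_0$ and $\N_1$, the truth of each test in $\Delta$ depends only on the position modulo $|w|$.
Then two states of $\N_0$ and $\N_1$ with the same valuation and the same position, at most $|w|$ steps after a gate, have the same $\Delta$-type.
\end{lemma}
\begin{proof}
Take a finite monoid recognizing the programs of $\Delta$, read over steps labelled with the test values at their ends.
Let $u\ge1$ be such that all its $u$-th powers are idempotent.
Let $m$ bound the nesting of diamonds outside tests, and put $n=(m+2)u$ and $L=u|w|$.
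For ring states $x$ and $y$ of the two models, write $x\sim_jy$ if they have the same position and valuation and, in case the next gate is at most $jL$ steps ahead, the same heading.
We show for $j\le m$ that $x\sim_jy$ implies agreement on subformulas of nesting at most $j$.
The states in the lemma satisfy $\sim_m$.

Let $j\ge1$, and consider a ring path from $x$ to $x'$.
Suppose it has at most $L$ steps.
Then $y$ can follow it to some $y'$ with $x'\sim_{j-1}y'$.
This is clear if no gate is met.
If one is met, the headings agree, and the lane after it can be chosen freely.

Suppose it has more than $L$ steps.
Choose $y'$ with $x'\sim_my'$.
We can reach $y'$ from $y$ by a path that goes round the cycle twice more, choosing the lane at the last gate before $y'$.
Its label differs by additional copies of the first $L$ steps, which have idempotent image.
So it is a path of the same programs.

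A continuation into a side model can be copied exactly.
The argument from $y$ to $x$ is the same.
\end{proof}

\subsection*{Graded letters}

We give each letter a \emph{grade} in $\mathbb N\cup\{\infty\}$, and call letters of grade $\infty$ \emph{hidden}.
Let $\mathcal L_{-1}=\varnothing$.
Let $\mathcal L_i$ be generated from the letters of grade at most $i$ by Boolean connectives and by diamonds whose tests are in $\mathcal L_{i-1}$.
From now on $i$-separability refers to $\mathcal L_i$.
If all grades are $0$ or $\infty$, this is the earlier notion.
It then expresses interpolant existence, once we rename the hidden letters of the two formulas apart and add tautologies so that both mention the rest of the vocabulary.

The \emph{lane rule with twist $\eps$} uses a hidden letter for the lane.
It says that the lane equals $\inn$ at gates, that non-gate successors keep the lane, and that gate successors of a state in lane $x$ have $\out=x\oplus\eps$.
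The \emph{basic pair of grade $j$} consists of the formulas
\[\gate\ \wedge\ \dia{a^+}\gate\ \wedge\ [a^*](\text{lane rule with twist }\eps)\qquad(\eps=0,1),\]
where $\gate,\inn,\out$ have grade $j$.
It is separated by the $\mathcal L_{j+1}$-formula
\begin{equation}\label{sep}
\inn\leftrightarrow\dia{(a;\neg\gate?)^*;a}(\gate\wedge\out).
\end{equation}
It is $j$-inseparable by Lemma~\ref{l:ring} with $w=a$ and no side models, since tests in $\mathcal L_{j-1}$ are constant on these rings.

\begin{lemma}\label{l:grades}
Fix $m$.
A pair of formulas whose finite grades are at most $m$ can be transformed in polynomial time into a pair with grades $0$ and $\infty$ only, preserving $i$-separability and $i$-inseparability for every $i$.
The only modalities added are $[a]$, $[a^*]$, $[A]$ and $[A^*]$.
\end{lemma}
\begin{proof}
We use induction on $m$; the case $m=0$ is trivial.
For $1\le j\le m$, the induction hypothesis turns the basic pair of grade $j-1$ into a pair $\beta^j_0,\beta^j_1$ over fresh letters.
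This pair is $(j-1)$-inseparable, but some $\theta_j\in\PDL_j$ follows from $\beta_1^j$ and contradicts $\beta_0^j$.

Take fresh letters $\main$ and $\mathsf{tag}_p$ of grade $0$, one for each letter $p$ of grade between $1$ and $m$, and hide these letters $p$.
Replace each formula $\phi$ of the pair by one saying the following.
\begin{itemize}
\item The root is $\main$, and non-$\main$ states have no $\main$ successors.
\item The formula $\phi$ holds in the $\main$ part. For this, replace each $\dia\alpha\chi$ by $\dia\alpha(\main\wedge\chi)$.
\item For each such $p$, of grade $j$, each reachable $\main$ state has a non-$\main$ $a$-successor with $\mathsf{tag}_p$.
All such successors satisfy $\beta^j_1$ if $p$ holds at the $\main$ state, and $\beta^j_0$ otherwise.
\end{itemize}
A separator in $\mathcal L_i$ for the old pair gives one in $\PDL_i$ for the new pair.
Restrict it to $\main$ and replace $p$ by $\dia a(\neg\main\wedge\mathsf{tag}_p\wedge\theta_j)$.

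Conversely, take a finite $\Delta\subseteq\PDL_i$, closed under subformulas, and add the formulas $\dia{\alpha_q}\chi$ as in Section~\ref{s:sys}.
For each $p$ of grade $j$ choose models of $\beta^j_0$ and $\beta^j_1$, with $\mathsf{tag}_p$ true and $\main$ false throughout, that agree on the members of this set in $\PDL_{j-1}$.
Attaching these models turns any model of an old formula into a model of the new one.

By induction, a formula of $\Delta$ with test depth $i'$ is equivalent, at the old states, to a fixed $\mathcal L_{i'}$-formula evaluated in the old model.
Indeed, a path witnessing a diamond either stays in the old model or enters an attached model at which some $\dia{\alpha_q}\chi$ holds.
Whether there is such an attached model depends only on the letters of grade at most $i'$ at the current state.
So inseparability is preserved too.
\end{proof}

\begin{theorem}\label{t:fail}
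For every $k$ there is a valid implication, using only the modalities $[a]$ and $[a^*]$, that has no interpolant in $\PDL_k$.
In particular, no $\PDL_k$ has Craig Interpolation.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{l:grades} to the basic pair of grade $k$, with $A=\{a\}$.
The resulting pair $\phi_0,\phi_1$ is $(k+1)$-separable, so $\phi_0\to\neg\phi_1$ is valid.
It is also $k$-inseparable.
\end{proof}

\subsection*{Long rows}

Fix $k$ and let $N_{k+1}$ be a number given in unary.
Put $N_j:=N_{j+1}2^{N_{j+1}}$ for $j\le k$.
A \emph{$j$-link} is a pair $(p,p')$ of letters of grade $j$.
It holds in a pointed model if, along each path from the root, $p'$ has at position $x$ the value of $p$ at position $x-N_j$, and is false for $x<N_j$.
This can be said by a very long formula of $\mathcal L_j$.

An instance of problem $\mathbf P_i$, for $0\le i\le k$, consists of $N_{k+1}$, two test-free formulas, and pairwise disjoint $j$-links with $i\le j\le k$.
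It asks whether the two formulas, each conjoined with all the links, are $i$-inseparable.
The formulas are always taken to include $[A^*]\dia A\top$, so that every path can be extended.

We use a standard device to write such formulas.
Let a deterministic automaton read the valuations and programs along a path, with a transition function given by a circuit of polynomial size.
Storing its states and the values of the circuit in hidden letters gives a test-free formula of polynomial size.
This formula implies that no path from the root is rejected.
Conversely, any tree model with that property can be expanded to satisfy it.

Cut paths into \emph{rows} of length $N_j$.
A $j$-link $(p,p')$ marks the beginnings of rows if we require $p$ at the root and $p\leftrightarrow p'$ elsewhere.
Any other $j$-link is a \emph{track}: it spells a number below $M:=2^{N_j}$ in each row, lowest bit first, alongside the number from the previous row.
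So an automaton can test, at the end of each row, whether two such numbers are equal, differ by $1$ modulo $M$, or equal $0$.

The \emph{ring conditions} of grade $j$ and twist $\eps$ are as follows, with $\gate,\inn,\out$ of grade $j$.
\begin{itemize}
\item The root satisfies $\gate\wedge\dia{A^+}\gate$, and the lane rule with twist $\eps$ holds throughout.
\item Gates occur only at the beginnings of rows.
\item A track called the \emph{address} is $0$ in the first row. It increases by $1$ modulo $M$ in each later row that begins with a gate, and is otherwise unchanged.
\end{itemize}
A \emph{$c$-passage} is a path from a reachable gate with address $c$ to the next gate.

\begin{lemma}\label{l:passage}
Let two formulas, with their links, imply the ring conditions of grade $j$ with twists $0$ and $1$ respectively.
Let $K_0,\dots,K_{M-1}$ be regular sets of nonempty paths, with tests in $\mathcal L_{j-1}$, such that in all models of either formula:
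\begin{enumerate}[(a)]
\item every $0$-passage is in $K_0$, and no $(M-1)$-passage is in $K_{M-1}$;
\item for $c<M-1$, a $(c+1)$-passage contained in a $K_c$-path between gates is in $K_{c+1}$.
\end{enumerate}
Then the two formulas are $j$-separable.
\end{lemma}
\begin{proof}
Let $\gate_c\in\mathcal L_j$ say that the current state is a gate with address $c$.
Suppose that models of the two formulas agree on all formulas
\[\dia{A^*}\big(\gate_c\wedge\pm\inn\wedge\dia{K_c}(\gate\wedge\pm\out)\big).\]
Let $c$ be largest such that one of the models has a $c$-passage in $K_c$.
By (a), $c$ exists and $c<M-1$.
The other model has a $K_c$-path from a gate with address $c$ to a gate, with the same values of $\inn$ and $\out$ at its ends.
Since the twists differ, this path is not a single passage.
So it contains a $(c+1)$-passage, which is in $K_{c+1}$ by (b).
This contradicts the choice of $c$.
\end{proof}

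To prove inseparability we use rings with $M$ arcs, where arc $c$ has address $c$.
Links require primed letters to be false in the first row.
So we always start with a separate copy of the first row, which leads into the ring at the beginning of the second row.
By Fact~\ref{f:rep}, it suffices to apply Lemma~\ref{l:ring} at that position.

\begin{lemma}\label{l:base}
$\mathbf P_0$ is $(k+2)$-\textsc{ExpSpace}-hard for $A=\{a,b\}$, and $(k+2)$-\textsc{ExpTime}-hard for $A=\{a\}$.
\end{lemma}
\begin{proof}
Take a deterministic machine using $(k+2)$-fold exponential space, and an input.
For a polynomially large $N_{k+1}$, its configurations can be written as words of length $M=2^{N_0}$ over a fixed alphabet $\Gamma$.
For $c<M$, let $L_c$ consist of the concatenations of words of length $M$ such that
\begin{itemize}
\item the first word is the initial configuration and the last one contains an accepting state;
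\item in each later word, the symbol in column $c$ follows correctly from columns $c-1,c,c+1$ (modulo $M$) of the previous word.
\end{itemize}
Each $L_c$ is regular, and the machine accepts iff $\bigcap_cL_c\ne\varnothing$.

Add the following to the ring conditions of grade $0$.
Each row carries a symbol of $\Gamma\cup\{\$\}$ at its first position.
The $N_0$ edges leaving its positions spell the \emph{code} $a^xba^{N_0-x-1}$, where $x$ is the number of that symbol.
Gates occur only in $\$$-rows.
Between a $\$$-row with address $c$ and the next $\$$-row, the symbols form a word in $L_c$.
The automaton checks this by comparing the address with a second track that counts columns.

If $u\in\bigcap_cL_c$, let $w$ be the code of $\$u$.
The two rings satisfy the conditions, and Lemma~\ref{l:ring} gives $0$-inseparability because there are no tests.
If the intersection is empty, let $K_c$ be the set of paths that spell the code of a word in $(\$(L_0\cap\dots\cap L_c))^+$.
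Then Lemma~\ref{l:passage} gives $0$-separability.

For $A=\{a\}$, recall that $(k+2)$-fold exponential time is alternating $(k+1)$-fold exponential space.
Let the rows be the configurations of an alternating machine, with halting configurations repeating.
The first position of a row names the transition taken, and the automaton checks the row against the previous one.
At the end of a row we require successors for all transitions or for some transition, according to the machine state.
Rejecting configurations are forbidden.
The resulting formula is satisfiable with its links iff the machine accepts.
Finally, a formula is inseparable from itself iff it is satisfiable.
\end{proof}

We now remove the links, one grade at a time.

\begin{lemma}\label{l:split}
Given an instance of $\mathbf P_i$, put $M=2^{N_{i+1}}$.
In polynomial time we can compute a test-free formula $\psi$ and links of grades above $i$, including a track called the counter, with the following property.
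Let $\psi^c$ say that $\psi$ and these links hold, and that the counter is $c$ in the first row of every path.
Then $(\psi^c)_{c<M}$ is $i$-inseparable iff the instance is.
\end{lemma}
\begin{proof}
Keep the links of grades above $i$, and use rows of length $N_{i+1}$.
The formula $\psi$ requires the first or the second formula of the instance, according to the lowest bit of the counter at the root.
The counter decreases by $1$ modulo $M$ from each row to the next.
For each $i$-link $(p,p')$ we add a track as a register.
In a row with counter $0$, the letter $p'$ must spell the previous value of the register, and the register takes the value spelled by $p$.
In other rows the register is unchanged.

Since $N_i=N_{i+1}M$, the formula $\psi^c$ implies that the $i$-links are correct in all rows with number $c$ modulo $M$.
This consequence is expressible in $\mathcal L_i$.
So models of all the $\psi^c$ that agree on these consequences satisfy the $i$-links in full.
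Those for $c=0,1$ are then models of the instance.
Conversely, tree models of the instance can be expanded to models of the $\psi^c$ by interpreting letters of grades above $i$.
\end{proof}

\begin{lemma}\label{l:merge}
For $i<k$, problem $\mathbf P_i$ reduces in polynomial time to $\mathbf P_{i+1}$.
\end{lemma}
\begin{proof}
Take the family from Lemma~\ref{l:split}, keep its links, and put $N=N_{i+1}$.
Use the ring conditions of grade $i+1$, over fresh letters, and a fresh letter $\side$ of grade $0$.
We add the following requirements.
\begin{itemize}
\item The letter $\side$ is false at gates, can become true only at the beginning of a row, and then stays true.
\item Outside $\side$, the letters of $\psi$ and of its links are false, and the last state of each row has an $a$-successor in $\side$.
\item Where $\side$ begins, $\psi$ holds, and in that row the counter equals the address.
\end{itemize}
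The links of $\psi$ hold in the whole model iff they hold from each state where $\side$ begins.
Such a state therefore satisfies $\psi^c$, where $c$ is the address.

Suppose the family is $i$-inseparable, and let $\Delta\subseteq\mathcal L_{i+1}$ be finite.
Choose tree models of the $\psi^c$, with $\side$ true, that agree on the Fischer--Ladner closure of the tests in $\Delta$.
Build rings with $w=a^N$, attaching the model of $\psi^c$ to the last position of each row in arc $c$.
Continue the address and the row marks into the side models.
By Fact~\ref{f:rep}, the truth of tests at ring states is as if all side models were equal.
For the letters of grade at most $i$, the rings are then bisimilar to a cycle of length $N$ with one side model.
So the hypothesis of Lemma~\ref{l:ring} holds, and the new pair is $(i+1)$-inseparable.

Suppose instead that, for some finite $\Delta\subseteq\mathcal L_i$, no $\Delta$-type is consistent with every $\psi^c$.
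Let $\theta_c$ be the disjunction of the $\Delta$-types consistent with each of $\psi^0,\dots,\psi^c$, so $\theta_{M-1}=\bot$.
Put
\[K_c:=\big(A^{N-1};\ \dia a(\side\wedge\theta_c)?\ ;\ A\big)^+.\]
A state that satisfies both $\theta_c$ and $\psi^{c+1}$ satisfies $\theta_{c+1}$.
Hence Lemma~\ref{l:passage} applies, and the new pair is $(i+1)$-separable.
\end{proof}

\begin{lemma}\label{l:grow}
$\mathbf P_k$ reduces in polynomial time to $k$-inseparability of a pair of formulas without links, whose finite grades are at most $k$.
The pair is always $(k+1)$-separable, and it is test-free if $A=\{a,b\}$.
\end{lemma}
\begin{proof}
Take the family $(\psi^c)_{c<M}$ from Lemma~\ref{l:split}.
Now $N_{k+1}$ is polynomial, so we can write out the remaining links and hide all letters of grade above $k$.
A formula of polynomial size expresses $\psi^c$ when $c$ is stored in letters at the root.

First let $A=\{a,b\}$.
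Each state has a \emph{stage} $e\le M$, stored in letters of grade $0$.
Hidden letters store its lane, whether it is \emph{initial}, and its \emph{role}, which is $0$, $1$ or ``carrier of $c$'' for some $c<M$.
We take fresh letters $\gate,\inn,\out$ of grade $k$, and impose these rules on all reachable states.
\begin{itemize}
\item At a stage $e<M$, all $a$-successors have the same stage and role.
States with role $\eps\in\{0,1\}$ obey the lane rule with twist $\eps$ along $a$-edges.
\item At a stage $e<M$, there is a $b$-successor.
All $b$-successors are initial and have stage $e+1$.
They keep the role, except that those of a state with role $1$ and lane $1$ are carriers of $e$.
\item An initial state at a stage below $M$ is a gate. If its role is $0$ or $1$, it satisfies $\dia{a^+}\gate$.
\item Stage $M$ is never left, and an initial carrier of $c$ at stage $M$ satisfies $\psi^c$.
\end{itemize}
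Let $\mathcal F_e$ be the family of formulas saying that the rules hold and that the root is initial at stage $e$.
It has one member for each of the roles $0$, $1$ and carrier of $c$ with $c<e$.
The output is the pair $\mathcal F_0$, which is separated by \eqref{sep}.
The family $\mathcal F_M$ is $k$-inseparable iff $(\psi^c)_{c<M}$ is.
It remains to show that $\mathcal F_e$ is $k$-inseparable iff $\mathcal F_{e+1}$ is.

Take models for $\mathcal F_{e+1}$ that agree on a closed finite subset of $\mathcal L_k$.
Build rings with one arc and $w=a$, using $\N_1$ for role $1$ and $\N_0$ for the other roles.
Attach to each ring state, by a $b$-edge, the model of the role that the rules prescribe.
By Fact~\ref{f:rep} we may compute types as if all side models were equal.
Tests in $\mathcal L_{k-1}$ are then constant on the rings.
So Lemma~\ref{l:ring} gives models for $\mathcal F_e$ that agree on the given set.

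Conversely, let $\Delta_0\subseteq\mathcal L_k$ be finite and contain $\gate,\inn,\out$.
Obtain $\Delta_{j+1}$ from $\Delta_j$ by adding $\dia a\tau$, $\dia b\tau$ and $\dia{a^*}\tau$ for all $\Delta_j$-types $\tau$.
Take models for $\mathcal F_e$ that agree on $\Delta_3$.
In the model of role $0$, take an $a$-path $x_0,\dots,x_m$ from the root to the next gate.
Then $\inn$ at $x_0$ and $\out$ at $x_m$ have the same value $z$.
Each $x_j$ agrees on $\Delta_2$ with an $a^*$-reachable state in each of the other models.
Let $y_j$ be such a state in the model of role $1$, with $y_0$ the root.

Now $y_0$ is in lane $z$.
The state $y_{m-1}$ is in lane $1-z$, because it has a gate successor with $\out=z$.
So there is a $j<m-1$ such that $y_j$ is in lane $z$ and $y_{j+1}$ is in lane $1-z$.
Some $a$-successor of $y_j$ agrees with $x_{j+1}$ on $\Delta_1$.
It is not a gate, so it is in lane $z$.
Thus $x_{j+1}$ agrees on $\Delta_1$ with states of role $1$ in both lanes, and with a carrier of each $c<e$.
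A $b$-successor of $x_{j+1}$ and matching $b$-successors of these states are models for $\mathcal F_{e+1}$ that agree on $\Delta_0$.

For $A=\{a\}$, take a fresh letter $p$ of grade $0$.
In the rules, replace $a$ by $a;\neg p?$ and $b$ by $a;p?$.
The same proof applies.
The stage is visible, so $\dia a\tau$ and $\dia{a^*}\tau$ suffice in the sets $\Delta_j$, provided $\Delta_0$ contains $p$ and the stage letters.
\end{proof}

We can now put everything together.

\begin{theorem}\label{t:main}
Fix $k\ge0$.
Deciding whether a PDL implication has an interpolant in $\PDL_k$ is $(k+2)$-\textsc{ExpSpace}-complete.
Hardness holds already for valid test-free implications with two atomic programs.
For implications that share exactly one atomic program, the problem is $(k+2)$-\textsc{ExpTime}-complete.
\end{theorem}
\begin{proof}
The upper bounds follow from Lemmas~\ref{l:complete}, \ref{l:sound} and~\ref{l:upper}.
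For the lower bounds, start from Lemma~\ref{l:base}, apply Lemma~\ref{l:merge} $k$ times, and then apply Lemmas~\ref{l:grow} and~\ref{l:grades}.
The resulting pair is $(k+1)$-separable, so the implication is valid.
Both complexity classes are closed under complement.
\end{proof}

\begin{corollary}\label{c:least}
One can compute the least test depth of an interpolant for a given valid implication.
One can also compute the least test depth of a formula equivalent to a given PDL formula.
\end{corollary}
\begin{proof}
The algorithm is uniform in $k$, so we run it for $k=0,1,\dots$ in turn.
This terminates because PDL has interpolation~\cite{B+}.
For the second claim use $\phi\to\phi$.
Symbols not occurring in $\phi$ can be removed from an equivalent formula, without increasing test depth, by interpreting them as empty.
\end{proof}

Two finer questions remain.
Our lower bound for a single atomic program uses tests in the input, and we do not know whether it holds for test-free inputs.
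For equivalence to a formula of $\PDL_k$ we have proved only the upper bound.

\section{Methodology}

This paper was written by an AI system.
Unlike the result of~\cite{Gat}, its proofs have not been formalized in a proof assistant.
Apart from textbook facts about PDL, finite semigroups and complexity classes, they rely only on Simon's theorem.
The interpolation theorem of~\cite{B+} is used only in Corollary~\ref{c:least}.

\end{document}
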